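\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amscd,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of the Pullback Lemma]{A short proof of the Pullback Lemma for Putnam's homology theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pullback Lemma of Deeley, Killough and Whittaker for the homology of non-wandering Smale spaces. For suitable s/u-bijective pairs, all four maps in the lemma are induced by inclusions of shifts of finite type, and the lemma says that extension by zero commutes with restriction. The same method shows that induced maps do not depend on the pairs used to define them.
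\end{abstract}

\maketitle

\section{Introduction}

This paper is about induced maps on Putnam's homology groups $H^s_*(X)$ of a Smale space \cite{put}. These groups extend Krieger's dimension group \cite{Kri} and are computed from an s/u-bijective pair, that is, from two suitable covers $Y\to X\leftarrow Z$. An s-bijective factor map $f$ induces a covariant map $f^s$, and a u-bijective factor map $g$ induces a contravariant map $g^{s*}$. Deeley, Killough and Whittaker \cite{DKW} specified which pairs may be used to define these maps, and proved two theorems. The first says that the maps do not depend on the pairs. The second is the Pullback Lemma: given an s-bijective factor map $\pi_2:X_2\to X_0$ and a u-bijective factor map $\pi_1:X_1\to X_0$, the projections $\eta_i$ of $X=X_2\times_{X_0}X_1$ onto $X_i$ satisfy
\[
\eta_1^s\circ\eta_2^{s*}=\pi_1^{s*}\circ\pi_2^s .
\]
For shifts of finite type this is due to Putnam \cite[Theorem 3.5.11]{put}.

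The proof in \cite[Section 5]{DKW}, which is the only one we know of, begins with a pair for $X_0$. It builds six more covers as iterated fibre products, arranges twelve spaces in a commutative diagram, and verifies in coordinates the hypotheses of Putnam's lemma. We begin instead with a single cover $Y$ of $X_2$ and a single cover $Z$ of $X_1$. Together they form a pair for $X_0$, whose complex is built from the tuples $(y_0,\dots,y_L,z_0,\dots,z_M)$ lying over one point of $X_0$. The tuples in which the $y_l$ have a common image in $X_2$ compute the homology of $X_2$. Those in which the $z_m$ have a common image in $X_1$ compute the homology of $X_1$. Those with both properties compute the homology of $X$. The two s-bijective maps act by extension by zero, the two u-bijective maps act by restriction, and these operations commute.

The point is that the $y$-coordinates and the $z$-coordinates can be varied independently. Proposition \ref{bifunctor} expresses this by making the homology a functor of two variables, and both theorems follow from it. We use no result of \cite{DKW}, and we do not assume Putnam's lemma. From \cite{put} we take only the results that go into the definition of the groups $H^s_*(X)$.

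Several ingredients come from earlier work. For a single map, our choice of pairs is the one in \cite[Theorem 5.4.2]{put}. It is noted in \cite[Section 5]{DKW} that when $(X_2,X_1)$ is itself a pair for $X_0$, the complexes of the other three spaces appear inside that of $X_0$; the picture above extends this to every square. Our comparison of two choices through their fibre product follows \cite{put,DKW}. Lemma \ref{key} is a form of Putnam's lemma, proved here by the usual base change identity for sums over fibres, as familiar from the homology of \'etale groupoids \cite{CM}. Proietti \cite{Pro} treats Putnam's complexes bisimplicially, and Proietti and Yamashita \cite{PY} identify Putnam's groups with groupoid homology. We need neither result.

Section \ref{prelim} fixes notation and states the facts quoted from \cite{put}. Section \ref{two} constructs the functor of two variables. Naturality is deduced in Section \ref{nat} and the Pullback Lemma in Section \ref{main}. Section \ref{unstable} records the unstable versions.

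\section{Preliminaries}\label{prelim}

\subsection{Smale spaces and their covers}

For the definition of a Smale space see \cite[Section 2.1]{put}. We omit the homeomorphisms from the notation. A \emph{map} is a continuous equivariant function, and a \emph{factor map} is a surjective one. A map $f:Y\to X$ is \emph{s-bijective} if it sends each stable set $Y^s(y)$ bijectively onto $X^s(f(y))$; it need not be onto. If $f$ and $f\circ a$ are s-bijective, then clearly so is $a$. Fibre products of Smale spaces are Smale spaces, and every pullback of an s-bijective map is s-bijective \cite[Section 2.4 and Theorem 2.5.13]{put}. Using unstable sets instead gives the \emph{u-bijective} maps, which have the same properties.

An \emph{s-cover} of $X$ is an s-bijective factor map $Y\to X$ from a Smale space with totally disconnected unstable sets. A \emph{u-cover} is defined by exchanging s and u. An \emph{s/u-bijective pair} $(Y,Z)$ for $X$ consists of an s-cover and a u-cover. Every non-wandering Smale space has such a pair, and for any pair $Y\times_XZ$ is a shift of finite type \cite[Theorems 2.6.3 and 2.6.6]{put}.

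The following are again s-covers:
\begin{enumerate}
\item[(C1)] an s-cover followed by an s-bijective factor map;
\item[(C2)] the fibre product over $X$ of finitely many s-covers of $X$;
\item[(C3)] the pullback of an s-cover along a u-bijective map.
\end{enumerate}
Indeed, each is an s-bijective factor map, and each unstable set of its domain maps continuously and injectively into a product of unstable sets of the given covers. The same holds with s and u exchanged. For a cover $Y\to X$ we write
\[
(Y/X)_L=Y\times_X\dots\times_XY\qquad(L+1\text{ factors}).
\]

\subsection{Dimension groups}

For a shift of finite type $\Sigma$, let $CO^s(\Sigma)$ be the collection of non-empty compact open subsets of stable sets. The dimension group $D^s(\Sigma)$ is generated by classes $[E]$ with $E\in CO^s(\Sigma)$, and $[E]$ is additive under disjoint unions within a stable set. We will not need the remaining relations \cite[Section 3.3]{put}.

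\begin{thm}[{\cite[Theorems 3.4.1 and 3.5.1]{put}}]\label{Dmaps}
Let $f,g:\Sigma\to\Sigma'$ be maps of shifts of finite type.
\begin{enumerate}
\item If $f$ is s-bijective and $E\in CO^s(\Sigma)$, then $f(E)\in CO^s(\Sigma')$. The formula $f^s[E]=[f(E)]$ defines a homomorphism $D^s(\Sigma)\to D^s(\Sigma')$.
\item If $g$ is u-bijective and $E\in CO^s(\Sigma')$, then $g^{-1}(E)$ is a finite disjoint union of sets $E_i\in CO^s(\Sigma)$. The formula $g^{s*}[E]=\sum_i[E_i]$ defines a homomorphism $D^s(\Sigma')\to D^s(\Sigma)$.
\end{enumerate}
\end{thm}

Surjectivity is irrelevant here: the general case follows from the case of factor maps by replacing $\Sigma$ with $\Sigma\sqcup\Sigma'$ and extending the map by the identity.

Let $K(\Sigma)$ be the group of integer-valued functions on $\Sigma$ generated by the indicator functions $1_E$, $E\in CO^s(\Sigma)$. Finitely many such sets have a common disjoint refinement, so $1_E\mapsto[E]$ extends to a surjection $K(\Sigma)\to D^s(\Sigma)$. Since $f$ is injective on each $E$, the maps $f^s$ and $g^{s*}$ are induced by
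\begin{equation}\label{formulas}
(f_!h)(e')=\sum_{f(e)=e'}h(e)\qquad\text{and}\qquad g^*h=h\circ g .
\end{equation}
In particular, both constructions respect composition, and $\tau^s=(\tau^{-1})^{s*}$ for a conjugacy $\tau$.

\subsection{Putnam's homology theory}

Let $(Y,Z)$ be an s/u-bijective pair for $X$. For $L,M\geq0$ put
\[
\Sigma_{L,M}=(Y/X)_L\times_X(Z/X)_M .
\]
Let $\delta_{l,}$ and $\delta_{,m}$ be the maps deleting $y_l$ and $z_m$. The groups $D^s(\Sigma_{L,M})$, placed in degree $L-M$, form a complex with differential
\[
\sum_l(-1)^l\delta_{l,}^s+\sum_m(-1)^{L+m}\delta_{,m}^{s*},
\]
where the first sum is omitted if $L=0$. The group $\Sym_{L+1}\times\Sym_{M+1}$ acts by permuting coordinates. Let $\mathcal A\subset D^s(\Sigma_{L,M})$ consist of the elements that are alternating under $\Sym_{M+1}$. Let $\mathcal B$ be generated by the elements fixed by some transposition in $\Sym_{L+1}$, together with all $c-\sgn(\tau)\tau c$ for $\tau\in\Sym_{L+1}$. The \emph{homology of the pair} is the homology of the induced complex with terms $\mathcal A/(\mathcal A\cap\mathcal B)$ \cite[Section 5.1]{put}. All we use about this reduction is that an equivariant chain map preserves $\mathcal A$ and $\mathcal B$, and so induces a map on homology.

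Induced maps are defined as follows; see \cite[Section 5.4]{put} and \cite[Section 4]{DKW}.

\begin{definition}\label{adm}
Let $(Y,Z)$ and $(Y',Z')$ be pairs for $X$ and $X'$. Let $f:X\to X'$ be a factor map, and let $f_Y:Y\to Y'$ and $f_Z:Z\to Z'$ be maps covering $f$. Then $(f,f_Y,f_Z)$ is an \emph{admissible triple over $f$} if either
\begin{enumerate}
\item[(s)] the three maps are s-bijective and $Z\to X\times_{X'}Z'$ is a conjugacy, or
\item[(u)] the three maps are u-bijective and $Y\to X\times_{X'}Y'$ is a conjugacy.
\end{enumerate}
Applying $f_Y$ and $f_Z$ to the coordinates gives maps $f_{L,M}:\Sigma_{L,M}\to\Sigma'_{L,M}$. The \emph{map of the triple} is the map on homology induced by $(f_{L,M})^s$ in case (s), and by $(f_{L,M})^{s*}$ in case (u).
\end{definition}

Section \ref{two} will show that these are equivariant chain maps. In \cite{DKW} the maps $f_Y$ and $f_Z$ are also required to be onto, so every triple allowed there is allowed here.

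\begin{thm}[{\cite[Theorem 5.5.1 and its proof]{put}}]\label{indep}
Let $Y_1,Y_2$ be s-covers and $Z_1,Z_2$ u-covers of a Smale space $X$. For $i,j\in\{1,2\}$, the projections
\[
(Y_1\times_XY_2,\,Z_j)\to(Y_i,Z_j)\qquad\text{and}\qquad(Y_i,\,Z_1\times_XZ_2)\to(Y_i,Z_j),
\]
viewed as admissible triples over the identity of $X$, induce isomorphisms on homology.
\end{thm}

The graded group $H^s_*(X)$ is obtained by identifying the homologies of all pairs for $X$ along these isomorphisms.

\section{Homology as a functor of two variables}\label{two}

Fix a Smale space $B$. All maps in this section commute with the given maps to $B$.

\begin{lemma}\label{key}
Let $a:Y\to Y'$ be a map between s-covers of $B$, and let $b:Z\to Z'$ be a map between u-covers of $B$. Then
\[
(a\times1)^s\circ(1\times b)^{s*}=(1\times b)^{s*}\circ(a\times1)^s:\ D^s(Y\times_BZ')\to D^s(Y'\times_BZ).
\]
\end{lemma}

\begin{proof}
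Since $Y\to B$ and $Y'\to B$ are s-bijective, so is $a$, and hence so is its pullback $a\times1$. Likewise $1\times b$ is u-bijective. By \eqref{formulas}, both composites send $h\in K(Y\times_BZ')$ to the function
\[
(y',z)\longmapsto\sum_{a(y)=y'}h(y,b(z)).\qedhere
\]
\end{proof}

An \emph{s-tower} $Y/S$ over $B$ is an s-cover $Y\to S$ together with an s-bijective factor map $S\to B$. A \emph{morphism} $(a,f):Y/S\to Y'/S'$ is a factor map $f:S\to S'$ together with a map $a:Y\to Y'$ covering it. Both $f$ and $a$ are automatically s-bijective. We define \emph{u-towers} $Z/U$ and their morphisms in the same way.

\begin{prop}\label{bifunctor}
Let $Y/S$ be an s-tower and $Z/U$ a u-tower over $B$.
\begin{enumerate}
\item $(Y\times_BU,\ S\times_BZ)$ is an s/u-bijective pair for $S\times_BU$, and for this pair
\begin{equation}\label{split}
\Sigma_{L,M}=(Y/S)_L\times_B(Z/U)_M .
\end{equation}
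We denote its graded homology by $H(Y/S,Z/U)$.
\item Morphisms $\alpha=(a,f)$ of s-towers act covariantly on $H$ by maps $\alpha_*$, morphisms $\beta=(b,g)$ of u-towers act contravariantly by maps $\beta^*$, and
\begin{equation}\label{commute}
\alpha_*\circ\beta^*=\beta^*\circ\alpha_* .
\end{equation}
\item The maps $\alpha_*$ and $\beta^*$ are the maps of admissible triples over $f\times1$ and $1\times g$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $Y\times_BU\to S\times_BU$ is the pullback of $Y\to S$ along the u-bijective projection $S\times_BU\to S$. It is therefore an s-cover by (C3). Symmetrically, $S\times_BZ$ is a u-cover. A point of $\Sigma_{L,M}$ lying over $(s,u)$ has the form
\[
\big((y_0,u),\dots,(y_L,u),(s,z_0),\dots,(s,z_M)\big),
\]
with every $y_l$ over $s$ and every $z_m$ over $u$. Omitting the redundant entries $s$ and $u$ gives \eqref{split}.

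(2) By (C1) and (C2), the two factors in \eqref{split} are an s-cover and a u-cover of $B$. Let $a_L$ and $b_M$ be the coordinatewise maps on these factors, and consider $(a_L\times1)^s$ and $(1\times b_M)^{s*}$. The map $a_L\times1$ commutes with the permutations and with $\delta_{l,}$ already as a map of spaces. The map $\delta_{,m}$ acts only on the second factor, so $(a_L\times1)^s$ commutes with $\delta_{,m}^{s*}$ by Lemma \ref{key}. Hence $(a_L\times1)^s$ is an equivariant chain map, and we let $\alpha_*$ be the induced map on homology. Exchanging the two factors shows that $(1\times b_M)^{s*}$ is an equivariant chain map, and this defines $\beta^*$. Both constructions respect composition. Lemma \ref{key}, applied to $a_L$ and $b_M$, gives \eqref{commute}.

(3) Let $\alpha=(a,f):Y/S\to Y'/S'$. The maps in the triple $(f\times1_U,\ a\times1_U,\ f\times1_Z)$ are pullbacks of $f$ and $a$, so they are s-bijective, and the first is onto. The cover $S\times_BZ$ is the pullback of $S'\times_BZ$ along $f\times1_U$, so the triple is admissible. It acts on \eqref{split} as $a_L\times1$. The argument for $\beta$ is symmetric.
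\end{proof}

Every admissible triple arises in this way. In case (s), take $B=X'$ and identify $Z$ with $X\times_BZ'$. The map of the triple is then
\begin{equation}\label{every}
(f_Y,f)_*:H(Y/X,Z'/B)\to H(Y'/B,Z'/B).
\end{equation}
Case (u) is symmetric.

\section{Naturality of the induced maps}\label{nat}

We first note that any map $a:Y_1\to Y_2$ between s-covers of $X$, commuting with the maps to $X$, induces the identification of Theorem \ref{indep}. Let $p_1,p_2$ be the projections of $Y_1\times_XY_2$ and put $\gamma(y)=(y,a(y))$. Then $p_1\gamma=1$ and $p_2\gamma=a$, so $a_*=(p_2)_*(p_1)_*^{-1}$. The same applies to u-covers. This also shows that the identifications are consistent: those among three covers of the same kind are all induced from their threefold fibre product, and changes of s-cover commute with changes of u-cover by \eqref{commute}.

\begin{thm}[cf.~{\cite[Theorems 4.1--4.3]{DKW}}]\label{naturality}
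Let $f:X\to X'$ be an s-bijective factor map between non-wandering Smale spaces. There are admissible triples of type \textup{(s)} over $f$, and all of them give the same map $f^s:H^s_*(X)\to H^s_*(X')$. If $f$ is u-bijective instead, the same holds for triples of type \textup{(u)} and $f^{s*}:H^s_*(X')\to H^s_*(X)$. Both constructions respect composition.
\end{thm}

\begin{proof}
Let $f$ be s-bijective and put $B=X'$. Any s-cover $Y$ of $X$ gives a morphism $(1,f):Y/X\to Y/B$. Together with any u-cover of $B$, it gives an admissible triple over $f$.

Now take two admissible triples. As in \eqref{every}, they are given by morphisms $\alpha_i=(a_i,f):Y_i/X\to Y_i'/B$ and u-covers $Z_i'$ of $B$, for $i=1,2$. Put
\[
Y=Y_1\times_XY_2,\qquad Y'=Y_1'\times_BY_2',\qquad Z'=Z_1'\times_BZ_2',\qquad\alpha=(a_1\times a_2,f).
\]
The projections induce the horizontal arrows of the diagram
\[
\begin{CD}
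H(Y_i/X,Z_i'/B) @<<< H(Y/X,Z_i'/B) @>>> H(Y/X,Z'/B)\\
@VV{(\alpha_i)_*}V @VV{\alpha_*}V @VV{\alpha_*}V\\
H(Y_i'/B,Z_i'/B) @<<< H(Y'/B,Z_i'/B) @>>> H(Y'/B,Z'/B).
\end{CD}
\]
The left square commutes by functoriality in the first variable, and the right square by \eqref{commute}. The horizontal arrows come from maps between covers of $X$ (top row) or of $B$ (bottom row), so they are the identifications of Theorem \ref{indep}. The right column does not depend on $i$. Hence the two triples give the same map.

For a composite $X\to X'\to X''$, take $B=X''$ and apply functoriality to $Y/X\to Y/X'\to Y/B$. The u-bijective case is obtained by exchanging the two variables.
\end{proof}

\section{The Pullback Lemma}\label{main}

\begin{thm}[{\cite[Theorem 5.1]{DKW}}]\label{main_thm}
Consider a commutative square of factor maps between non-wandering Smale spaces
\[
\begin{CD}
X @>{\eta_1}>> X_1\\
@V{\eta_2}VV @VV{\pi_1}V\\
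X_2 @>>{\pi_2}> X_0.
\end{CD}
\]
Assume that $\eta_1,\pi_2$ are s-bijective, that $\eta_2,\pi_1$ are u-bijective, and that $\eta_2\times\eta_1:X\to X_2\times_{X_0}X_1$ is a conjugacy. Then, for every integer $N$,
\[
\eta_1^s\circ\eta_2^{s*}=\pi_1^{s*}\circ\pi_2^s:\ H^s_N(X_2)\to H^s_N(X_1).
\]
\end{thm}

\begin{proof}
Put $B=X_0$ and identify $X$ with $X_2\times_BX_1$. Choose an s-cover $Y$ of $X_2$ and a u-cover $Z$ of $X_1$. By (C1) these are also covers of $X_0$, so we have morphisms of towers
\[
\alpha=(1,\pi_2):Y/X_2\to Y/X_0\qquad\text{and}\qquad\beta=(1,\pi_1):Z/X_1\to Z/X_0 .
\]
By \eqref{commute}, the square
\[
\begin{CD}
H(Y/X_2,Z/X_1) @>{\alpha_*}>> H(Y/X_0,Z/X_1)\\
@A{\beta^*}AA @AA{\beta^*}A\\
H(Y/X_2,Z/X_0) @>>{\alpha_*}> H(Y/X_0,Z/X_0)
\end{CD}
\]
commutes. By Proposition \ref{bifunctor}(1), its top row consists of $H^s_*(X)$ and $H^s_*(X_1)$, and its bottom row of $H^s_*(X_2)$ and $H^s_*(X_0)$. By Proposition \ref{bifunctor}(3), the top, bottom, left and right arrows are the maps of admissible triples over
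\[
\pi_2\times1_{X_1}=\eta_1,\qquad\pi_2\times1_{X_0}=\pi_2,\qquad1_{X_2}\times\pi_1=\eta_2,\qquad1_{X_0}\times\pi_1=\pi_1 .
\]
They are therefore $\eta_1^s$, $\pi_2^s$, $\eta_2^{s*}$ and $\pi_1^{s*}$.
\end{proof}

\begin{remark}
Since $\alpha$ and $\beta$ are the identity on $Y$ and $Z$, they act on \eqref{split} through the inclusions $(Y/X_2)_L\subset(Y/X_0)_L$ and $(Z/X_1)_M\subset(Z/X_0)_M$. By \eqref{formulas}, $\alpha_*$ is extension by zero and $\beta^*$ is restriction. This is the description given in the introduction.
\end{remark}

\begin{remark}
The non-wandering hypothesis was used only to provide covers. The theorem thus holds whenever $X_2$ has an s-cover and $X_1$ has a u-cover. On the other hand, it is not enough for $\eta_2\times\eta_1$ to be merely injective or merely surjective \cite[Example 7.1]{DKW}.
\end{remark}

\section{The unstable homology theory}\label{unstable}

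The groups $H^u_*(X)$ are built in the same way from $D^u$, for which u-bijective maps act by summing over fibres and s-bijective maps act by composition. In the analogue of Lemma \ref{key}, both composites send a function $h$ on $Y'\times_BZ$ to
\[
(y,z')\longmapsto\sum_{b(z)=z'}h(a(y),z).
\]
The remaining arguments are unchanged, except that $H$ becomes contravariant in s-towers and covariant in u-towers. This gives the unstable results of \cite[Section 6]{DKW}.

\begin{thm}
For non-wandering Smale spaces, the maps $g^u$ and $f^{u*}$ induced on $H^u_*$ by a u-bijective factor map $g$ and an s-bijective factor map $f$ do not depend on the admissible triples used to define them, and they respect composition. Under the hypotheses of Theorem \ref{main_thm},
\[
\eta_2^u\circ\eta_1^{u*}=\pi_2^{u*}\circ\pi_1^u:\ H^u_N(X_1)\to H^u_N(X_2)
\]
for every integer $N$.
\end{thm}

\end{document}
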